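\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{nota}{Notation}
\newtheorem*{rem}{Remark}
\newcommand{\re}{\mathbb R}
\newcommand{\pt}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\Lm}{\Lambda}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}\LARGE\bf
Uniqueness and regularity of bounded solutions\\
of the critical quasi-geostrophic equation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
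\vskip5mm

\begin{center}
\begin{minipage}{135mm}
\footnotesize
{\sc Abstract.}
Mild solutions of the critical quasi-geostrophic equation on $\re^2$ are shown to be unique in $C([0,T];L^\infty)$ and in $C([0,T];B^0_{\infty,q})$, $q<\infty$, once the additive constant in the velocity is fixed. This follows from two results. First, every bounded distributional solution is smooth in space at positive times; no energy inequality, smallness or decay is assumed. Second, if the data are small in $B^0_{\infty,\infty}$ at high frequencies, then there is a global solution, and it is the only solution in $L^\infty(0,T;B^0_{\infty,\infty})$.
\end{minipage}
\end{center}

\section{Introduction.}

We study the Cauchy problem
\begin{equation}\label{SQG}
\begin{cases}
\pt_t\theta+\Lm\theta+\dv(u\theta)=0,& t>0,\ x\in\re^2,\\
u=\N^\perp\Lm^{-1}\theta,& t>0,\ x\in\re^2,\\
\theta(0,x)=\theta_0(x),& x\in\re^2,
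\end{cases}
\end{equation}
with $\Lm=(-\Delta)^{1/2}$ and $\N^\perp=(-\pt_{x_2},\pt_{x_1})$. It governs the surface temperature $\theta$ of a rapidly rotating stratified fluid. The equation is invariant under $\theta\mapsto\theta(rt,rx)$, so $L^\infty$ and the Besov spaces $B^0_{\infty,q}$ have critical regularity.

We first review earlier work. Smooth data give global smooth solutions \cite{KNV,CV,DD,CoVi}, and Caffarelli and Vasseur \cite{CV} proved that weak solutions which obey the level set energy inequalities are smooth for $t>0$. Well-posedness in critical Besov spaces is due to Abidi and Hmidi \cite{AH} ($\dot B^0_{\infty,1}$) and to Wang and Zhang \cite{WZ} (the closure of $\cS$ in $B^0_{\infty,q}$, $q<\infty$). Their uniqueness classes require one more derivative, integrated in time. Marchand \cite{Ma} proved uniqueness in $L^\infty_t\dot H^{-1/2}\cap L^2_tL^2$ under a smallness condition in $L^\infty_tBMO$. Albritton and Bradshaw \cite{AB} constructed smooth solutions for bounded data with a rotational symmetry. They proved uniqueness among bounded smooth symmetric solutions when the data are small in a stronger norm.

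The closest result is that of Iwabuchi and Okazaki \cite{IO}: mild solutions are unique in $C([0,T];\dot B^0_{\infty,1})$, with no auxiliary condition. They name $C([0,T];L^\infty)$ as the natural class and leave that case open. More recently, Okazaki \cite{Ok} studied uniqueness without continuity in time; we know this work through \cite{Yu}, where it is credited with the removal of smallness for subcritical dissipation. Yuzbasioglu \cite{Yu} showed that Leray solutions on $\mathbb T^2$ are unique for Baire generic data in $L^2$. In the negative direction, Buckmaster, Shkoller and Vicol \cite{BSV} constructed non-unique periodic solutions with $\Lm^{-1}\theta\in C_tC^\beta_x$, $\beta<4/5$, and conjectured that $\beta=1$ is the threshold for uniqueness and regularity. With a singular force, uniqueness fails among bounded solutions \cite{MS}.

For the Navier--Stokes equations on $\re^3$, the analogue of the question in \cite{IO} is uniqueness in $C([0,T];L^3)$, which is true \cite{FLT}. It fails in some slightly larger critical Besov spaces, even for zero data \cite{Fu}. We shall see that \eqref{SQG} behaves differently.

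We now fix the function spaces and the notion of solution.

\begin{dfn}
Let $\varphi\in\cS(\re^2)$ be real and radial, with $\widehat\varphi=1$ near $\{|\xi|\le1\}$ and $\operatorname{supp}\widehat\varphi\subset\{|\xi|<2\}$. Put $\varphi_r=r^{-2}\varphi(\cdot/r)$ and, for $j\in\mathbb Z$,
\[
S_jf=\varphi_{2^{-j}}*f,\qquad f_j=\Delta_jf=S_jf-S_{j-1}f .
\]
The space $B^0_{\infty,q}$ consists of the $f\in\cS'$ for which the norm $\|S_0f\|_{L^\infty}+\|\{\|f_j\|_{L^\infty}\}_{j\ge1}\|_{\ell^q}$ is finite. We write $B=B^0_{\infty,\infty}$, so that $\dot B^0_{\infty,1}\subset L^\infty\subset bmo\subset B$.
\end{dfn}

For $f\in B$, the distributions $\Lm f$ and $\N\N^\perp\Lm^{-1}f$ are well defined, because the low frequency parts of these operators have integrable kernels. The velocity itself is defined only up to a constant vector. We denote by $\cR f$ the divergence-free field determined by
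\[
\N\cR f=\N\N^\perp\Lm^{-1}f,\qquad (S_0\cR f)(0)=0;
\]
an explicit formula is \eqref{Rform} below. Note that $\cR1=0$. If $u-\cR f$ is constant, then $uf:=\lim_{n\to\infty}S_nu\,S_nf$ exists in $\cS'$, and it is the usual product when $f\in L^\infty$ (Lemma \ref{L-q}).

\begin{dfn}
Let $I$ be a closed interval. A pair $(\theta,u)$ is a \emph{solution} on $I$ if
\[
\theta\in L^\infty_{\rm loc}(I;B)\cap C(I;\cS'),\qquad u=\cR\theta+U(t)\ \text{ with }U\in L^1_{\rm loc}(I;\re^2),
\]
and the first equation of \eqref{SQG} holds in the sense of distributions. The solution is \emph{normalized} if $U=0$; we then denote it by $\theta$ alone.
\end{dfn}

On $I=[0,T]$ the equation is equivalent to its mild form
\begin{equation}\label{mild}
\theta(t)=e^{-t\Lm}\theta(0)-\int_0^t\dv e^{-(t-s)\Lm}(u\theta)\dd s\quad\text{in }\cS'
\end{equation}
(Lemma \ref{L-sol}). In particular the mild solutions of \cite{IO} are solutions. Some convention on $U$ is needed for uniqueness, because the change of frame \eqref{gal} below maps solutions to solutions and preserves the data.

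Our main result is the following.

\begin{thm}\label{T1}
Let $(\theta^{(i)},u^{(i)})$, $i=1,2$, be solutions on $[0,T]$ with $\theta^{(1)}(0)=\theta^{(2)}(0)$. Assume that
\[
\theta^{(1)}\in C([0,T];L^\infty)\quad\text{or}\quad \theta^{(1)}\in C([0,T];B^0_{\infty,q})\ \text{ for some }q<\infty .
\]
Then there is an absolutely continuous curve $Z$ with $Z(0)=0$ such that
\begin{equation}\label{gal}
\theta^{(2)}(t,x)=\theta^{(1)}(t,x+Z(t)),\qquad u^{(2)}(t,x)=u^{(1)}(t,x+Z(t))-\dot Z(t).
\end{equation}
Moreover $\theta^{(1)}=\theta^{(2)}$ on $[0,T]$ if both solutions are normalized, or if $S_j(u^{(1)}-u^{(2)})(t)\to0$ in $\cS'$ as $j\to-\infty$ for a.e.\ $t$.
\end{thm}

The last condition holds whenever both velocities are given by the series $\sum_{j\in\mathbb Z}\N^\perp\Lm^{-1}\theta_j$. This is the case in $\dot B^0_{\infty,1}$, in $L^p\cap L^\infty$ with $1<p<\infty$, and in the periodic setting. So Theorem~\ref{T1} contains the theorem of \cite{IO} and settles the case left open there. Only one of the two solutions has to be continuous in norm. We deduce the theorem from the next two.

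\begin{thm}\label{T2}
Let $(\theta,u)$ be a solution on $[0,T]$ with $|\theta|\le M$ a.e. Then
\[
\|\N^n\theta(t)\|_{L^\infty}+\|\N^nu(t)\|_{L^\infty}\le C(n,M)\,t^{-n}\qquad(n\ge1,\ 0<t\le T).
\]
\end{thm}

\begin{thm}\label{T3}
There is an absolute constant $\ep_*>0$ with the following property. If $\theta_0\in B$ and
\begin{equation}\label{tail}
\limsup_{j\to\infty}\|\Delta_j\theta_0\|_{L^\infty}\le\ep_*,
\end{equation}
then there is a normalized solution $\theta$ on $[0,\infty)$ with $\theta(0)=\theta_0$ and $\|\theta(t)\|_{L^\infty}\le C(\theta_0)\log(e+1/t)$. For each $T>0$ it is the only normalized solution in $L^\infty(0,T;B^0_{\infty,\infty})$ with data $\theta_0$.
\end{thm}

\begin{rem}
Condition \eqref{tail} holds for data of any size which are bounded and uniformly continuous or belong to $B^0_{\infty,q}$, $q<\infty$. It also holds for small perturbations of such data in $L^\infty$ or in $B$. The competing solution in Theorem \ref{T3} may be large, and is not assumed to be a function. We do not prove uniqueness for bounded data which violate \eqref{tail}; a possible mechanism of non-uniqueness for such data is discussed in \cite{AB}.
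\end{rem}

The obstacle in Theorem \ref{T2} is that a bounded distributional solution is not known beforehand to lie in $L^2_tH^{1/2}_{\rm loc}$ or to obey the energy inequalities of \cite{CV}. It does obey an energy identity in a weighted $H^{-1/2}$ space. From this identity we derive an $\ep$-regularity lemma and a mean value formula with quadratic error. A continuity argument in the scale turns them into a weak Harnack inequality, which gives a Liouville theorem and excludes singular points. For Theorem \ref{T3} we observe that the $H^{-1/2}$ energy flux of a solution in $L^\infty_tB$ is bounded. Hence the dissipation is finite, and this in turn forces the flux to vanish.

Several tools are borrowed. The estimate of a difference of solutions in $\dot H^{-1/2}$ is classical \cite{CW,Ma}; see \cite{IM} and \cite[Proposition 4.1]{Yu} for its form with a Lipschitz velocity. The cancellation in high--high interactions is the one used in \cite{IO}. The treatment of the flux follows \cite{CET,CCFS,CL}, and the moving frames come from \cite{CV}. The frequency localized maximum principle is due to \cite{WZ}, and our proof of it uses a device from \cite{Li}. The combination of excess decay with a Liouville theorem is standard for elliptic systems \cite{Gi}. The last step of the uniqueness proof is Nagumo's argument for ordinary differential equations.

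\begin{nota}
We write $\|\cdot\|_p=\|\cdot\|_{L^p(\re^2)}$, $\jb x=(1+|x|^2)^{1/2}$ and
\[
J=1+\Lm,\qquad \|f\|_{H^s}=\|J^sf\|_2,\qquad \omega(x)=\jb x^{-7/4},\qquad \|f\|_{X^s}=\|\omega f\|_{H^s}.
\]
The operator $P_z=e^{-z\Lm}$ has the kernel $p_z(x)=\frac z{2\pi}(z^2+|x|^2)^{-3/2}$. We have $\Lm f(x)={\rm p.v.}\int(f(x)-f(x-y))\kappa(y)\dd y$ with $\kappa(y)=\frac1{2\pi}|y|^{-3}$. We fix $\chi\in C_c^\infty(\{|x|<2\})$ with $0\le\chi\le1$ and $\chi=1$ for $|x|\le1$.
\end{nota}

\section{Preliminaries.}

We start with the weighted spaces $X^s$. Suppose that $|\pt^\beta a(\xi)|\le C_\beta\jb\xi^{m-|\beta|}$ for all $\beta$. The symbolic calculus for the metric $\jb x^{-2}{\rm d}x^2+\jb\xi^{-2}{\rm d}\xi^2$ (see \cite[Chapter XVIII]{Ho}) shows that
\begin{equation}\label{psdo}
\omega\,a(D)\,\omega^{-1}-a(D):H^s\to H^{s-m+1},\qquad\text{and hence}\quad a(D):X^s\to X^{s-m},
\end{equation}
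are bounded, with norms controlled by finitely many $C_\beta$. We shall use the following consequences without comment.
\begin{itemize}
\item $\|S_jf\|_{X^s}\le C2^{j(s-\sigma)}\|f\|_{X^\sigma}$ for $s\ge\sigma$ and $j\ge-2$. If $f\in X^s$, then $S_jf\to f$ in $X^s$ as $j\to\infty$.
\item $\|f\|_{X^s}\simeq2^{js}\|f\|_{X^0}$ if the spectrum of $f$ lies in $|\xi|\simeq2^j$, $j\ge1$.
\item $L^\infty\subset X^0$. For $s<0$ we have $B\subset X^s$ and $\|f-S_nf\|_{X^s}\le C2^{ns}\|f\|_B$ for $n\ge0$. Hence a bounded sequence in $B$ which converges in $\cS'$ converges in $X^s$, and this embedding is compact.
\end{itemize}

\begin{lem}\label{L-op}
Let $s\in\re$ and $f\in B\cap X^s$. Then
\[
\|\omega\cR f-\N^\perp J^{-1}(\omega f)\|_{H^{s+1}}+\|\omega\Lm f-J(\omega f)\|_{H^s}\le C\|f\|_{X^s}.
\]
In particular $\|\cR f\|_{X^s}+\|\Lm f\|_{X^{s-1}}\le C\|f\|_{X^s}$.
\end{lem}

\begin{proof}
Let $K=\N^\perp\Lm^{-1}\varphi$. Then $|\pt^\beta K|\le C_\beta\jb x^{-2-|\beta|}$ and $|\pt^\beta\Lm\varphi|\le C_\beta\jb x^{-3}$. We have $\Lm f=\Lm(1-S_0)f+(\Lm\varphi)*S_1f$ and
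\begin{equation}\label{Rform}
\cR f=\N^\perp\Lm^{-1}(1-S_0)f+GS_1f,\qquad Gf(x)=\int\big(K(x-y)-K(-y)\big)f(y)\dd y .
\end{equation}
The symbols of $\N^\perp\Lm^{-1}(1-S_0)-\N^\perp J^{-1}$ and $\Lm(1-S_0)-J$ are $O(\jb\xi^{-1})$ and $O(1)$ respectively. So \eqref{psdo} takes care of the high frequency parts. We claim that the low frequency parts map $X^s$ into every $X^\sigma$. For this it suffices to show that $G$ and convolution with $\jb x^{-3}$ are bounded on $X^0$.

The kernel $\omega(x)\jb{x-y}^{-3}\omega(y)^{-1}$ is at most $C\jb{x-y}^{-3}$ for $|y|\le2\jb x$. Elsewhere it is at most $C\jb x^{-7/4}\jb y^{-5/4}$, which is in $L^2(\re^4)$. So it defines a bounded operator on $L^2$.

Next, convolution with $K$ is bounded on $L^2$. For $|y|\le2\jb x$ we have $|\omega(x)/\omega(y)-1|\le C|x-y|/\jb x$. For $|y|>2\jb x$ we have $|K(x-y)-K(-y)|\le C|x|\jb y^{-3}$. Thus the kernel of $\omega G\omega^{-1}-K*$ is bounded by a constant times
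\[
H(x,y)=\begin{cases}\jb x^{-1}\jb{x-y}^{-1}+\jb x^{-7/4}\jb y^{-1/4},&|y|\le2\jb x,\\
\jb x^{-3/4}\jb y^{-5/4},&|y|>2\jb x.\end{cases}
\]
Direct integration gives $\int H(x,y)\jb y^{-1}\dd y\le C\jb x^{-1}$ and $\int H(x,y)\jb x^{-1}\dd x\le C\jb y^{-1}$. Schur's test completes the proof.
\end{proof}

We turn to the nonlinear term. To $f\in B$ we associate the numbers
\[
a_l=\|f_l\|_\infty,\qquad b_l=\sum_{k\le l}2^{k-l}a_k,\qquad \gamma_n=\sum_{l\ge n-1}2^{n-l}a_lb_l\qquad(l,n\in\mathbb Z).
\]
They satisfy $a_l\le b_l\le C\|f\|_B$ and $\gamma_n\le C\|f\|_B^2$. For $v=\cR f$ we have $\|v_l\|_\infty\le Ca_l$ and
\begin{equation}\label{bern}
\|\N S_lf\|_\infty+\|\Lm S_lf\|_\infty+\|\N S_lv\|_\infty\le C2^lb_l .
\end{equation}
Indeed, the left side is $O(2^l)$ as $l\to-\infty$ because $\N\varphi,\Lm\varphi,\N K\in L^1$, so one can sum over the dyadic blocks.

\begin{lem}\label{L-q}
Let $f\in B$, $v=\cR f$ and $q_n=S_nf\,S_nv$.
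\begin{enumerate}
\item[(i)] The limit $q(f)=\lim_{n\to\infty}q_n$ exists in $X^{-1}$, equals $fv$ if $f\in L^\infty$, and satisfies
\[
\|q(f)\|_{X^{-1}}\le C\|f\|_B\|f\|_{X^{-1/2}}.
\]
If $f^m\to f$ in $\cS'$ and $\sup_m\|f^m\|_B<\infty$, then $q(f^m)\to q(f)$ in $X^{-1}$.
\item[(ii)] The function $g_n(f)=q_n-S_nq(f)$ has spectrum in $\{|\xi|\le2^{n+2}\}$, and
\[
\|g_n(f)\|_\infty\le C\gamma_n,\qquad\|S_jg_n(f)\|_\infty\le C2^{j-n}\gamma_n\qquad(j,n\in\mathbb Z).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $\tilde f_l=f_{l-2}+f_{l-1}+\frac12f_l$, and define $\tilde v_l$ in the same way. Then
\[
q_l-q_{l-1}=\sigma_l+(f_l\tilde v_l+\tilde f_lv_l),\qquad\sigma_l=f_lS_{l-3}v+v_lS_{l-3}f,
\]
and $\sigma_l$ has spectrum in $\{2^{l-2}\le|\xi|\le2^{l+2}\}$. The term in parentheses is the bilinear multiplier with symbol $i(\xi/|\xi|+\eta/|\eta|)^\perp$ applied to $(f_l,\tilde f_l)$. We have
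\[
\frac\xi{|\xi|}+\frac\eta{|\eta|}=\frac{\xi+\eta}{|\xi|}+\frac{(\xi+\eta)\cdot(\xi-\eta)}{|\xi||\eta|(|\xi|+|\eta|)}\,\eta .
\]
The right side is a matrix applied to $\xi+\eta$, and this matrix is homogeneous of degree $-1$ and smooth for $\xi,\eta\ne0$. Cutting it off to $|\xi|\simeq|\eta|\simeq2^l$, we find a matrix $\mathcal K\in\cS(\re^4)$, independent of $l$, such that
\[
q_l-q_{l-1}=\sigma_l+\dv\Sigma_l,\qquad
\Sigma_l(x)=2^{-l}\iint\mathcal K(y,z)f_l(x-2^{-l}y)\tilde f_l(x-2^{-l}z)\dd y\dd z .
\]
In particular $\|\Sigma_l\|_\infty\le C2^{-l}a_lb_l$.

(i) Let $l\ge1$. From $\omega(x)\le C\jb y^{7/4}\omega(x-2^{-l}y)$ we get $\|\Sigma_l\|_{X^0}\le C2^{-l}\|f\|_B\|f_l\|_{X^0}$. Since $\|S_{l-3}f\|_\infty\le Cl\|f\|_B$, Lemma \ref{L-op} gives
\begin{align*}
\|q_l-q_{l-1}\|_{X^{-1}}&\le C2^{-l}\|f\|_B\big(\|S_{l-3}v\|_{X^0}+l\|v_l\|_{X^0}+\|f_l\|_{X^0}\big)\\
&\le Cl2^{-l/2}\|f\|_B\|f\|_{X^{-1/2}}.
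\end{align*}
Also $\|q_0\|_{X^0}\le C\|f\|_B\|f\|_{X^{-1/2}}$. This proves the estimate, and shows that $q_n$ converges uniformly on bounded subsets of $B$. If $f\in L^\infty$, then $S_nf\to f$ and $S_nv\to v$ in $X^0$, so $q(f)=fv$. For $f^m$ as in the statement and $n$ fixed, $S_nf^m\to S_nf$ pointwise and boundedly, and $S_n\cR f^m\to S_nv$ in $X^0$. So $q_n(f^m)\to q_n(f)$ in $X^0$, and the last claim follows from the uniform convergence.

(ii) The claim on the spectrum is clear. Let $D(F,V)=S_nF\,S_nV-S_n(FV)$. With $r=2^{-n}$,
\[
D(F,V)(x)=-\frac12\iint\varphi_r(x-y)\varphi_r(x-z)\big(F(y)-F(z)\big)\big(V(y)-V(z)\big)\dd y\dd z,
\]
so $\|D(F,V)\|_\infty\le C2^{-2n}\|\N F\|_\infty\|\N V\|_\infty$. The sequence $D_l=D(S_lf,S_lv)$ vanishes for $l=n-2$ and tends to $g_n(f)$ as $l\to\infty$. For $n-1\le l\le n+3$, the difference $D_l-D_{l-1}=D(f_l,S_lv)+D(S_{l-1}f,v_l)$ is bounded by $Ca_lb_l$. For $l\ge n+4$ it equals $-S_n\dv\Sigma_l$, which is bounded by $C2^{n-l}a_lb_l$. This proves the first estimate, and also the second one for $j\ge n-2$. For $j\le n-3$ we use
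\[
S_jg_n(f)=S_j(q_n-q(f))=-\sum_{l>n}S_j\dv\Sigma_l. \qedhere
\]
\end{proof}

\begin{lem}\label{L-sol}
\begin{enumerate}
\item[(i)] A solution is locally absolutely continuous with values in $X^{-2}$. On $[0,T]$ the distributional equation is equivalent to \eqref{mild}.
\item[(ii)] Let $(\theta,u)$ be a solution on $I$, and let $t_0\in I$, $x_0\in\re^2$, $r>0$. For each locally absolutely continuous curve $Z$, the pair
\[
\tilde\theta(s,y)=\theta(t,Z(t)+ry),\quad\tilde u(s,y)=u(t,Z(t)+ry)-\dot Z(t),\qquad t=t_0+rs,
\]
is a solution. It is normalized for exactly one curve with $Z(t_0)=x_0$, namely the solution of
\begin{equation}\label{ode}
\dot Z(t)=(\varphi_r*u)(t,Z(t)),\qquad Z(t_0)=x_0 .
\end{equation}
We denote this normalized solution by $\theta^{t_0,x_0,r}$. Then $(\theta^{t_0,x_0,r})^{0,0,\lambda}=\theta^{t_0,x_0,\lambda r}$.
\item[(iii)] A sequence of normalized solutions which is bounded in $L^\infty(I;B)$ has a subsequence which converges in $X^{-1/2}$, at every $t\in I$, to a normalized solution.
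\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemmas \ref{L-op} and \ref{L-q}, $\pt_t\theta=-\Lm\theta-\dv(q(\theta)+U\theta)\in L^1_{\rm loc}(I;X^{-2})$. We may therefore use any test function $\phi(t,x)$ for which $\omega^{-1}\phi$ is absolutely continuous with values in $H^2$. This includes the Poisson kernels and $s\mapsto P_{t-s}\phi$ with $\phi\in\cS$, all of whose derivatives are $O(\jb x^{-3})$. The latter choice gives \eqref{mild}. For the converse, pair \eqref{mild} with $\phi\in\cS$ and differentiate in $t$.

(ii) The operator $\cR$ commutes with translations and dilations up to constant vectors. The product $u\theta$ commutes with them too: this is clear for bounded $\theta$, and follows in general from the continuity in Lemma \ref{L-q}(i). Testing with $\phi((x-Z(t))/r)$ now shows that $(\tilde\theta,\tilde u)$ is a solution. The condition $S_0\tilde u(s,0)=0$ is the equation in \eqref{ode}. Its right side is locally integrable in $t$ and globally Lipschitz in $Z$, so \eqref{ode} has a unique solution on $I$. The last identity follows from this uniqueness.

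(iii) The sequence is uniformly Lipschitz with values in $X^{-2}$. Apply the Arzel\`a--Ascoli theorem and Lemma \ref{L-q}(i).
\end{proof}

If $\theta$ is a normalized solution, then $t\mapsto q(\theta(t))$ is continuous in $X^{-1}$. Thus $S_n\theta$ is $C^1$ in $t$, smooth in $x$, and
\begin{equation}\label{Sn}
\pt_tS_n\theta+\Lm S_n\theta+S_nu\cdot\N S_n\theta=\dv g_n(\theta).
\end{equation}
We write $a_j(t),b_j(t),\gamma_j(t)$ for the numbers associated to $\theta(t)$.

\begin{lem}\label{L-max}
There are absolute constants $c_0,C>0$ such that every normalized solution satisfies, for $s<t$ and $j\in\mathbb Z$,
\begin{align}
a_j(t)&\le e^{-c_02^j(t-s)}a_j(s)+C\int_s^te^{-c_02^j(t-\tau)}2^j\gamma_{j-1}(\tau)\dd\tau,\label{aj}\\
\|S_0\theta(t)\|_\infty&\le\|S_0\theta(s)\|_\infty+C\int_s^t\gamma_0(\tau)\dd\tau.\label{low}
\end{align}
\end{lem}

\begin{proof}
By \eqref{Sn},
\[
\pt_t\theta_j+\Lm\theta_j+S_{j-1}u\cdot\N\theta_j=-u_j\cdot\N S_j\theta+\dv\big(g_j(\theta)-g_{j-1}(\theta)\big),
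\]
and the right side is bounded by $C2^j\gamma_{j-1}$. Choose a radial $\zeta\in\cS$ with spectrum in $\{|\xi|<1/4\}$, $0\le\zeta\le\kappa$ and $c_0:=\int\zeta>0$. Since $\zeta(2^j\cdot)*\theta_j=0$, we have $\Lm\theta_j=c_02^j\theta_j+\mathcal L\theta_j$, where $\mathcal L$ is defined like $\Lm$ with the nonnegative kernel $\kappa-2^{3j}\zeta(2^j\cdot)$.

Let $\ell=\log\jb x$. Both $\mathcal L\ell$ and $S_{j-1}u\cdot\N\ell$ are bounded on $[s,t]\times\re^2$. For $\ep>0$ and either sign, the function $m(\tau)=\max_x(\pm e^{c_02^j\tau}\theta_j(\tau,x)-\ep\ell(x))$ is Lipschitz, since the maximum is attained in a fixed compact set. Evaluating the equation at a maximum point gives
\[
m'(\tau)\le Ce^{c_02^j\tau}2^j\gamma_{j-1}(\tau)+O(\ep)\quad\text{for a.e. }\tau.
\]
We integrate and let $\ep\to0$ to get \eqref{aj}. The same argument with $\zeta=0$, applied to \eqref{Sn} with $n=0$, gives \eqref{low}.
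\end{proof}

\begin{lem}\label{L-com}
Let $\Psi\in H^1$, and let $V$ be a Lipschitz vector field with $VJ\Psi\in L^2$. Then
\[
\Big|\int J\Psi\;V\cdot\N\Psi\dd x\Big|\le C\|\N V\|_\infty\|\Psi\|_{H^{1/2}}^2 .
\]
\end{lem}

\begin{proof}
By truncating the components of $V$ we may assume that $V$ is bounded. By density we may then assume that $\Psi\in C_c^\infty$. The integral equals
\[
-\frac12\int\Psi^2\dv V\dd x+\frac14\iint\kappa(x-y)\big(V(x)\cdot\N_x+V(y)\cdot\N_y\big)\big(\Psi(x)-\Psi(y)\big)^2\dd x\dd y .
\]
Integrate by parts on $\{|x-y|>\ep\}$; the boundary term is $O(\ep)$. It remains to use $|\N\kappa(x-y)\cdot(V(x)-V(y))|\le C\|\N V\|_\infty\kappa(x-y)$ and $\iint\kappa(x-y)(\Psi(x)-\Psi(y))^2=2\|\Lm^{1/2}\Psi\|_2^2$.
\end{proof}

The next inequality is used for both regularity and uniqueness. Its constant does not involve the supremum of $\vartheta$.

\begin{prop}\label{P-en}
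Let $\theta$ be a bounded normalized solution on a compact interval $I$, with $\N u$ bounded. Let $\vartheta\in C(I;\cS')$ and $F$ be bounded functions on $I\times\re^2$ such that $\pt_t\vartheta+\Lm\vartheta+\dv(\vartheta\cR\vartheta)=F$. Put $w=\vartheta-\theta$. Then $\|w\|_{X^{-1/2}}^2$ is absolutely continuous and
\begin{align*}
\frac{\rm d}{{\rm d}t}\|w\|_{X^{-1/2}}^2+\|w\|_{X^0}^2
&\le C_0\big(\|\N u\|_\infty+1+\|\theta\|_\infty^2+\|w\|_B^2\big)\|w\|_{X^{-1/2}}^2\\
&\quad+2\int\omega F\,J^{-1}(\omega w)\dd x
\end{align*}
a.e., where $C_0$ is an absolute constant.
\end{prop}

\begin{proof}
Let $v=\cR w$, $W=\omega w$, $\Psi=J^{-1}W$ and $N=\|W\|_{H^{-1/2}}=\|\Psi\|_{H^{1/2}}$. We have
\[
\pt_tw+\Lm w+\dv(wu+\theta v+wv)=F.
\]
Hence $W\in L^\infty_tL^2$ and $\pt_tW\in L^\infty_tH^{-1}$. By the Lions--Magenes lemma, $N^2$ is absolutely continuous and
\[
\frac12\frac{{\rm d}N^2}{{\rm d}t}=-\langle\omega\Lm w,\Psi\rangle+\int\omega(wu+\theta v+wv)\cdot(\N\Psi+\Psi\N\log\omega)\dd x+\int\omega F\Psi\dd x .
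\]
By Lemma \ref{L-op} the first term is at most $-\|W\|_2^2+CN\|W\|_2$.

Since $S_0u(0)=0$, we have $|u(x)|\le C\|\N u\|_\infty\jb x$. So $u\cdot\N\log\omega$ has norm at most $C\|\N u\|_\infty$ in $W^{1,\infty}$, and hence as a multiplier on $H^{1/2}$. Together with Lemma \ref{L-com}, this bounds the contribution of $wu$ by $C\|\N u\|_\infty N^2$.

For the other terms write $\omega v=\N^\perp\Psi+e$. Then $\N\Psi=e^\perp-\omega v^\perp$, and so
\[
v\cdot(\N\Psi+\Psi\N\log\omega)=v\cdot\rho,\qquad\rho=e^\perp+\Psi\N\log\omega .
\]
Lemma \ref{L-op} gives $\|\rho\|_2\le CN$ and $\|\rho\|_{H^1}\le C\|W\|_2$. By Lemma \ref{L-q}(i),
\begin{align*}
\Big|\int\omega(\theta v+wv)\cdot\rho\dd x\Big|&\le\|\theta\|_\infty\|v\|_{X^0}\|\rho\|_2+\|q(w)\|_{X^{-1}}\|\rho\|_{H^1}\\
&\le C(\|\theta\|_\infty+\|w\|_B)N\|W\|_2 .
\end{align*}
Young's inequality finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{T2}.}

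In this section constants may depend on $M$. Let $\cA(I)$ be the set of normalized solutions on $I$ with $\|\theta(t)\|_\infty\le M$ for all $t\in I$. For $\theta\in\cA([-1,0])$ define the excess
\[
E(\theta)=\min_{c\in\re}\Big(\int_{-1}^0\|\theta(t)-c\|_{X^0}^2\dd t\Big)^{1/2}.
\]
Let $\theta\in\cA([-2,0])$ and $|c|\le M$. Apply Proposition \ref{P-en} with the constant solution $c$ in the role of $\theta$, and with $\theta$ in the role of $\vartheta$. Multiplying by $t+2$ and integrating, we get the Caccioppoli inequality
\begin{equation}\label{cac}
E(\theta)^2\le C\int_{-2}^0\|\theta(t)-c\|_{X^{-1/2}}^2\dd t .
\end{equation}

Now let $\theta\in\cA([-1,0])$ and $E=E(\theta)$, and let $c$ be the minimizing constant. Then $E\le C$ and $u=\cR(\theta-c)$, so
\begin{equation}\label{uE}
\int_{-1}^0\|u\|_{X^0}^2\dd t+\int_{-1}^0\!\int|u||\theta-c|\jb y^{-4}\dd y\dd t\le CE^2 .
\end{equation}
For $0<z\le1$, $|x|\le2$ and $-1\le s\le t\le0$ we claim that
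\begin{gather}
|P_z\theta(t,x)-P_{z+t-s}\theta(s,x)|\le C_zE^2,\label{duh}\\
|P_z\theta(t,x)-c|+|\N P_z\theta(t,x)|\le C_zE.\label{lin}
\end{gather}
The difference in \eqref{duh} is $-\int_s^t\int\N p_{z+t-\tau}(x-y)\cdot u\,(\theta-c)\dd y\dd\tau$, and the kernel is bounded by $C_z\jb y^{-4}$. So \eqref{duh} follows from \eqref{uE}. For \eqref{lin}, let $\phi$ be $p_z(x-\cdot)$ or one of its first derivatives. Then $|\phi|+|\Lm\phi|\le C_z\jb y^{-3}$ and $|\N\phi|\le C_z\jb y^{-4}$. Since $\omega^{-1}\jb y^{-3}\in L^2$, the equation shows that $t\mapsto\int(\theta-c)\phi\dd y$ has norm at most $C_z(E+E^2)$ in $W^{1,1}(-1,0)$. This gives \eqref{lin}.

\begin{lem}\label{L-eps}
There are $\lambda\in(0,1/8]$ and $\ep_0>0$, depending only on $M$, such that every $\theta\in\cA([-1,0])$ with $E(\theta)\le\ep_0$ has the following properties.
\begin{enumerate}
\item[(i)] $E(\theta^{0,0,\lambda^k})\le2^{-k}E(\theta)$ for all $k\ge0$.
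\item[(ii)] The limit $\theta^*=\lim_{k\to\infty}P_{\lambda^k}\theta(0,0)$ exists, and $|\theta^*-P_1\theta(-1,0)|\le CE(\theta)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By Lemma \ref{L-sol}(ii) it suffices to treat $k=1$. Let $Z$ be the curve which defines $\theta^{0,0,\lambda}$. For $|x|\le1$ we have $|\varphi_\lambda*u(t,x)|\le C_\lambda\|u(t)\|_{X^0}$. If $\ep_0$ is small in terms of $\lambda$, then \eqref{ode} and \eqref{uE} give
\begin{equation}\label{Z}
|Z(t)|\le C_\lambda E\le\lambda\qquad(-1\le t\le0).
\end{equation}
Choose $s\in[-1,-1/2]$ with $\|\theta(s)-c\|_{X^0}^2\le2E^2$. Let $0<\delta\le1$ and put
\[
h(t,x)=P_{\delta+t-s}\theta(s,x),\qquad c'=h(0,0).
\]
Then $|c'|\le M$. For $-1/4\le t\le0$ and $|x|\le2$ we have $\delta+t-s\in[1/4,2]$, and therefore
\begin{equation}\label{h}
|h-c|+|\N_{t,x}h|\le CE,\qquad|P_\delta\theta-h|\le C_\delta E^2,
\end{equation}
where $C$ does not depend on $\delta$. We split
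\[
\theta-c'=(1-\chi)(\theta-c')+\chi(P_\delta\theta-c')+\chi(\theta-P_\delta\theta)=:F_1+F_2+F_3,
\]
and put $\tilde F_i(\tau,y)=F_i(\lambda\tau,Z(\lambda\tau)+\lambda y)$ for $-2\le\tau\le0$.

If $x=Z+\lambda y$ and $|x|\ge1$, then $\omega(y)\le C\lambda^{7/4}\omega(x)$. Since $|c-c'|\le CE$,
\[
\int_{-2}^0\|\tilde F_1\|_{X^0}^2\dd\tau\le C\lambda^{7/2-3}\int_{-2\lambda}^0\|\theta-c'\|_{X^0}^2\dd t\le C\lambda^{1/2}E^2 .
\]
By \eqref{Z} and \eqref{h}, $|\tilde F_2|\le CE\min\{1,\lambda\jb y\}+C_\delta E^2\le CE\lambda^{1/4}\jb y^{1/4}+C_\delta E^2$. Hence
\[
\int_{-2}^0\|\tilde F_2\|_{X^0}^2\dd\tau\le C\lambda^{1/2}E^2+C_\delta E^4 .
\]
For $F_3$ we use the bound $\|\chi(f-P_\delta f)\|_{H^{-1/2}}\le C\delta^{1/2}\|f\|_{X^0}$. For the part of $f$ in $\{|x|\le3\}$ it follows from $1-e^{-\delta|\xi|}\le(\delta|\xi|)^{1/2}$, and for the rest from $p_\delta(x)\le\delta|x|^{-3}$. Taking $f=\theta-c$, we obtain
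\[
\int_{-2}^0\|\tilde F_3\|_{X^{-1/2}}^2\dd\tau\le C_\lambda\delta E^2 .
\]
Now \eqref{cac}, applied to $\theta^{0,0,\lambda}$ and $c'$, gives
\[
E(\theta^{0,0,\lambda})^2\le(C\lambda^{1/2}+C_\lambda\delta+C_\delta E^2)E^2 .
\]
We choose $\lambda$, then $\delta$, then $\ep_0$, so that the factor in parentheses is at most $1/4$.

(ii) Let $A_k=P_1\theta^{0,0,\lambda^k}(-1,0)$. Then $A_0=P_1\theta(-1,0)$ and $A_1=P_\lambda\theta(-\lambda,Z(-\lambda))$. By \eqref{lin} and \eqref{Z}, $|A_1-P_\lambda\theta(-\lambda,0)|\le CE^2$. By \eqref{duh}, $|P_\lambda\theta(-\lambda,0)-A_0|\le CE^2$. Applying this to $\theta^{0,0,\lambda^k}$ and using (i), we get
\[
|A_{k+1}-A_k|\le C4^{-k}E^2 .
\]
Finally $P_1\theta^{0,0,\lambda^k}(0,0)=P_{\lambda^k}\theta(0,0)$, so \eqref{lin} gives $|A_k-P_{\lambda^k}\theta(0,0)|\le C2^{-k}E$. The claim follows.
\end{proof}

\begin{prop}\label{P-liou}
Every $\theta\in\cA((-\infty,0])$ is constant.
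\end{prop}

\begin{proof}
Let $M_+=\sup_t\operatorname{ess\,sup}_x\theta$ and $M_-=\inf_t\operatorname{ess\,inf}_x\theta$. Let $\Theta$ be either $M_+-\theta$ or $\theta-M_-$, so that $0\le\Theta\le2M$. Call $(t_0,x_0)$ \emph{good} if $P_r\theta(t_0,x_0)\to\theta(t_0,x_0)$ as $r\to0$. For each $t_0$ this holds for a.e.\ $x_0$. We first prove the weak Harnack inequality
\begin{equation}\label{har}
m(r):=P_r\Theta(t_0,x_0)\le C\,\Theta(t_0,x_0)\quad\text{for all $r>0$ and all good $(t_0,x_0)$.}
\end{equation}

Fix $r$, and let $\tilde\Theta$ and $\tilde u$ correspond to $\tilde\theta=\theta^{t_0,x_0,r}$. Put $\mu(s)=\int p_1\tilde\Theta(s)\dd y$, so that $\mu(0)=m(r)$. We have $|\Lm p_1|\le2p_1$, $|\N p_1|\le C\omega^2\le Cp_1$ and $\tilde u=\mp\cR\tilde\Theta$. The equation and the bounds $0\le\tilde\Theta\le2M$ therefore give
\[
|\mu'|\le2\mu+C\|\tilde\Theta\|_{X^0}^2\le C\mu .
\]
Hence $C^{-1}m(r)\le\mu(s)\le Cm(r)$ for $-2\le s\le0$. Since $L^{12/7}\subset H^{-1/2}$ and $\omega^{12/7}=2\pi p_1$,
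\[
\|\tilde\Theta\|_{X^{-1/2}}\le C\|\omega\tilde\Theta\|_{12/7}\le C\mu^{7/12}.
\]
So \eqref{cac} with $c=M_\pm$ gives $E(\tilde\theta)^2\le Cm(r)^{7/6}$. If $m(r)$ is small, Lemma \ref{L-eps}(ii) applies to $\tilde\theta$ and yields
\[
\Theta(t_0,x_0)\ge\mu(-1)-Cm(r)^{7/6}\ge C^{-1}m(r)-Cm(r)^{7/6}.
\]
Thus there are $m_0>0$ and $C_1\ge1$, depending only on $M$, such that for every $r>0$
\[
m(r)\le m_0\quad\Longrightarrow\quad m(r)\le C_1\Theta(t_0,x_0).
\]
The function $m$ is continuous and tends to $\Theta(t_0,x_0)$ as $r\to0$. If $C_1\Theta(t_0,x_0)<m_0$, then $m$ starts below $m_0$ and can never take the value $m_0$, so $m(r)\le C_1\Theta(t_0,x_0)$ for all $r$. Otherwise $m(r)\le2M\le2MC_1m_0^{-1}\Theta(t_0,x_0)$. This proves \eqref{har}.

For $r\ge1$ we have $\|\N P_r\theta\|_\infty\le C/r$ and
\[
|\pt_tP_r\theta(t,0)|\le M\|\Lm p_r\|_1+M\|u\|_{X^0}\|\omega^{-1}\N p_r\|_2\le Cr^{-1/4}.
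\]
So $P_r\theta(t,x)-P_r\theta(t',x')\to0$ as $r\to\infty$ for any two points. If both points are good, then \eqref{har} gives
\begin{align*}
M_+-M_-&=\lim_{r\to\infty}\big[P_r(M_+-\theta)(t,x)+P_r(\theta-M_-)(t',x')\big]\\
&\le C\big[(M_+-\theta(t,x))+(\theta(t',x')-M_-)\big].
\end{align*}
The right side can be made arbitrarily small, so $M_+=M_-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We claim that there is $L=L(M)\ge2$ such that $E(\theta)\le\ep_0$ for every $\theta\in\cA([-L,0])$. If not, there are $\theta^n\in\cA([-n,0])$ with $E(\theta^n)>\ep_0$. By Lemma \ref{L-sol}(iii) and a diagonal argument, a subsequence converges in $X^{-1/2}$, at every time, to an element of $\cA((-\infty,0])$. The limit is a constant by Proposition \ref{P-liou}. Then \eqref{cac} and dominated convergence give $E(\theta^n)\to0$ along the subsequence, a contradiction.

Let $\theta$ be as in the theorem. Since $\theta\in C([0,T];\cS')$, the bound $\|\theta(t)\|_\infty\le M$ holds for every $t$. Replacing $\theta$ by $\theta^{0,0,1}$, we may assume that it is normalized. For $0<t\le T$, $x\in\re^2$ and $r\le t/L$, the claim gives $E(\theta^{t,x,r})\le\ep_0$. Define $\alpha\in(0,1/3]$ by $\lambda^\alpha=1/2$. Then \eqref{lin} and Lemma \ref{L-eps}(i) give
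\[
r|\N P_r\theta(t,x)|\le CE(\theta^{t,x,r})\le C(r/t)^\alpha\qquad(0<r\le t/L).
\]
We also have $\|f_j\|_\infty\le C2^{-j}\|\N P_{2^{-j}}f\|_\infty$ and $a_j\le C$. It follows that
\begin{equation}\label{beta}
a_j(t)\le C_\beta(1+2^jt)^{-\beta}\qquad(j\in\mathbb Z,\ 0<t\le T)
\end{equation}
holds with $\beta=\alpha$. As $\alpha<1$, this implies $b_j(t)\le C(1+2^jt)^{-\alpha}$.

If \eqref{beta} holds for some $\beta>0$, then $\gamma_{j-1}(t)\le C(1+2^jt)^{-\beta-\alpha}$, and \eqref{aj} with $s=t/2$ gives \eqref{beta} with $\beta+\alpha$ in place of $\beta$. So \eqref{beta} holds for all $\beta$, and
\[
\|\N^n\theta(t)\|_\infty+\|\N^nu(t)\|_\infty\le C\sum_{j\in\mathbb Z}2^{jn}a_j(t)\le Ct^{-n}.\qedhere
\]
\end{proof}

\section{Proof of Theorems \ref{T3} and \ref{T1}.}

We use the following known result (\cite{DD,CoVi}; see \cite{CC} for the maximum principle). For data in $C_c^\infty(\re^2)$, problem \eqref{SQG} has a solution in $\bigcap_mC([0,\infty);H^m)$, and its $L^\infty$ norm is nonincreasing in time.

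\begin{prop}\label{P-ex}
Let $C_0$ be the constant in Proposition \ref{P-en}. If $\ep_*$ is a small enough absolute constant and $\theta_0\in B$ satisfies \eqref{tail}, then there is a normalized solution on $[0,\infty)$ with $\theta(0)=\theta_0$ and
\begin{equation}\label{good}
\|\theta(t)\|_B\le C,\qquad\|\theta(t)\|_\infty\le C\log\Big(e+\frac1t\Big),\qquad C_0\|\N u(t)\|_\infty\le\frac1{2t}+C
\end{equation}
for all $t>0$, where $C$ depends on $\theta_0$.
\end{prop}

\begin{proof}
By Lemma \ref{L-sol}(ii) the statement is invariant under dyadic dilations. So we may assume that $\|\Delta_j\theta_0\|_\infty\le2\ep_*$ for all $j\ge1$. Put $A=\|S_0\theta_0\|_\infty+1$, $\ep=3\|\varphi\|_1\ep_*$ and $\theta_0^n=\chi(\cdot/n^2)S_n\theta_0$. Since $\|S_n\theta_0\|_\infty=O(n)$, we have $\theta_0^n\to\theta_0$ in $\cS'$. The commutator of $S_j$ with $\chi(\cdot/n^2)$ has norm at most $C2^{-j}n^{-2}$ on $L^\infty$. Hence, for large $n$,
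\[
\|S_0\theta_0^n\|_\infty\le A,\qquad\sup_{j\ge1}\|\Delta_j\theta_0^n\|_\infty\le\ep .
\]
Let $\theta$ be the smooth solution with data $\theta_0^n$, normalized by a change of frame. The change of frame does not affect the norms below. By Lemma \ref{L-sol}(iii) and lower semicontinuity, it suffices to prove \eqref{good} for this $\theta$, uniformly in $n$.

The function
\[
Y(t)=\sup_{0\le\tau\le t}\ \sup_{j\ge1}\ (1+2^j\tau)^2a_j(\tau)
\]
is continuous, and $Y(0)\le\ep$. Suppose that $t\le1$, $Y=Y(t)\le1$, and $\|S_0\theta\|_\infty\le2A$ on $[0,t]$. Then $a_l(\tau)\le CA$ for $l\le0$ and $\tau\le t$. For $l\ge-1$ it follows that
\[
b_l(\tau)\le C(Y+2^{-l}A),\qquad a_l(\tau)b_l(\tau)\le C(Y^2+2^{-l}A^2)(1+2^l\tau)^{-2}.
\]
So $\gamma_{j-1}(\tau)\le C(Y^2+2^{-j}A^2)(1+2^j\tau)^{-2}$ for $j\ge1$. We insert this in \eqref{aj} and \eqref{low} with $s=0$, and use $1+2^jt\le(1+2^j\tau)(1+2^j(t-\tau))$. This gives
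\[
Y(t)\le C_2\big(\ep+Y(t)^2+A^2t\big),\qquad\|S_0\theta(t)\|_\infty\le A+C_2A^2t
\]
with an absolute constant $C_2\ge1$.

Assume that $16C_2^2\ep\le1$, and put $t_1=\ep/A^2$. For $t\le t_1$, the bounds $Y\le4C_2\ep$ and $\|S_0\theta\|_\infty\le2A$ then imply $Y\le3C_2\ep$ and $\|S_0\theta\|_\infty<2A$. By continuity they hold on $[0,t_1]$. Summing over $j$, we obtain for $0<t\le t_1$
\[
\|\theta(t)\|_B\le3A,\qquad\|\theta(t)\|_\infty\le CA\log\Big(e+\frac1t\Big),\qquad t\|\N u(t)\|_\infty\le C(At+Y)\le C\ep,
\]
where $C$ is absolute. We fix $\ep_*$ so small that the last bound is at most $1/(2C_0)$. For $t\ge t_1$, \eqref{good} follows from the monotonicity of $\|\theta\|_\infty$ and from Theorem \ref{T2} with initial time $t_1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\theta$ be given by Proposition \ref{P-ex}, and let $\vartheta$ be any normalized solution on $[0,T]$ with $\vartheta(0)=\theta_0$. Put
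\[
w=\vartheta-\theta,\qquad w^n=S_n\vartheta-\theta\quad(n\ge1).
\]
Constants may now depend on $\theta$, $\vartheta$ and $T$. The functions $w^n(t)$ are bounded in $B$ uniformly in $n$ and $t$, and $w^n(t)\to w(t)$ in $X^{-1/2}$.

\emph{Step 1: the flux is bounded.} Fix $s\in(0,T)$. By \eqref{good} and Theorem \ref{T2}, the functions $\theta$, $\N\theta$ and $\N u$ are bounded on $[s,T]\times\re^2$. Since $\cR S_n\vartheta=S_n\cR\vartheta$, equation \eqref{Sn} shows that Proposition \ref{P-en} applies on $[s,T]$ to $\theta$ and $S_n\vartheta$, with $F=\dv g_n(\vartheta)$. By Lemma \ref{L-q}(ii),
\[
\|F\|_{X^{-3/2}}\le C\|g_n(\vartheta)\|_{X^{-1/2}}\le C\sum_{j=0}^{n+3}2^{-j/2}2^{j-n}\le C2^{-n/2}.
\]
Using \eqref{good}, we get for $s\le t\le T$
\begin{equation}\label{wn}
\begin{split}
&\|w^n(t)\|_{X^{-1/2}}^2+\int_s^t\|w^n\|_{X^0}^2\dd\tau\\
&\quad\le\|w^n(s)\|_{X^{-1/2}}^2+\int_s^t\Big(\frac1{2\tau}+\psi(\tau)\Big)\|w^n\|_{X^{-1/2}}^2\dd\tau+C\int_s^t\Pi_n\dd\tau .
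\end{split}
\end{equation}
Here $\psi(\tau)=C\log^2(e+1/\tau)$ is integrable on $(0,T)$ and independent of $s$ and $n$, and
\begin{equation}\label{Pi}
\Pi_n(\tau)=2^{-n/2}\|w^n(\tau)\|_{X^{1/2}}\le C_s2^{-n/2}+C\sum_{j=1}^n2^{(j-n)/2}\|\vartheta_j(\tau)\|_{X^0}.
\end{equation}
As $\|\vartheta_j\|_{X^0}\le C\|\vartheta\|_B$, the functions $\Pi_n$ are uniformly bounded on $[s,T]$.

\emph{Step 2: the flux vanishes.} By Step 1, the right side of \eqref{wn} is bounded uniformly in $n$. Fatou's lemma gives $\liminf_n\|w^n(\tau)\|_{X^0}<\infty$, and hence $\vartheta(\tau)\in X^0$, for a.e.\ $\tau\in(s,T)$. For such $\tau$ we have $\|\vartheta_j(\tau)\|_{X^0}\to0$, so $\Pi_n(\tau)\to0$ by \eqref{Pi}. We can now let $n\to\infty$ in \eqref{wn} by dominated convergence. Gronwall's inequality then gives
\begin{equation}\label{gron}
\|w(t)\|_{X^{-1/2}}^2\le C(t/s)^{1/2}\|w(s)\|_{X^{-1/2}}^2\qquad(0<s\le t\le T),
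\end{equation}
with $C$ independent of $s$.

\emph{Step 3: the initial time.} For $j\ge0$ we have $\|S_j\cR\vartheta\|_{X^0}\le C(1+j)$. So \eqref{Sn}, \eqref{bern} and Lemma~\ref{L-q}(ii) give $\|\pt_tS_j\vartheta\|_{X^0}\le C(1+j)2^j$ on $[0,T]$. The same holds for $\theta$. Since $w(0)=0$ and $w$ is bounded in $B$, we obtain for $s\le\min\{T,1/2\}$
\[
\|w(s)\|_{X^{-1/2}}\le Cs+C\sum_{j\ge1}2^{-j/2}\min\{1,j2^js\}\le Cs^{1/2}\log\frac1s .
\]
Thus the right side of \eqref{gron} tends to $0$ as $s\to0$, and $w=0$ on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $\theta_0=\theta^{(1)}(0)$. If $\theta_0\in B^0_{\infty,q}$ with $q<\infty$, then $\|\Delta_j\theta_0\|_\infty\to0$ as $j\to\infty$. If $\theta^{(1)}\in C([0,T];L^\infty)$, then Theorem \ref{T2} gives
\[
\|\Delta_j\theta_0\|_\infty\le C\|\theta_0-\theta^{(1)}(t)\|_\infty+C(2^jt)^{-1}\qquad(0<t\le T).
\]
Letting $j\to\infty$ and then $t\to0$, we reach the same conclusion. So \eqref{tail} holds in both cases.

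By Theorem \ref{T3}, the normalized solutions $(\theta^{(1)})^{0,0,1}$ and $(\theta^{(2)})^{0,0,1}$ coincide. If $Z_1$ and $Z_2$ are the curves which define them, this is \eqref{gal} with $Z=Z_1-Z_2$. If both solutions are normalized, then $Z_1=Z_2=0$. Finally, \eqref{gal} and \eqref{bern} give
\[
\|S_j(u^{(1)}-u^{(2)})(t)-\dot Z(t)\|_\infty\le|Z(t)|\,\|\N S_ju^{(1)}(t)\|_\infty\to0\qquad(j\to-\infty).
\]
Under the last assumption of the theorem we conclude that $\dot Z=0$ a.e., and so $Z=0$.
\end{proof}

\end{document}
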